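\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mes}{\operatorname{mes}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Tails of exponential integrals of Gaussian random fields\\ from their moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Liu's asymptotic formula for $P(\int_T e^{\sigma f(t)}\,dt>b)$ as $b\to\infty$, where $f$ is a smooth homogeneous Gaussian field and $T\subset\R^d$ is compact and Jordan measurable. There are two steps. Laplace's method gives the large integer moments of the integral. A one-dimensional argument then turns the moments into the tail, because by Ehrhard's inequality the logarithm of the integral is distributed as a convex function of one normal variable. No estimate on the sample paths or on the supremum of $f$ is needed. The constant comes out in closed form and corrects the published one for $d\ge2$. We also settle the case of periodic fields, for which the published statement can fail.
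\end{abstract}

\section{Introduction}\label{SecIntro}

Let $f$ be a homogeneous Gaussian random field on $\R^d$, let $T\subset\R^d$ be compact, and fix $\sigma>0$. We study the probability
\[
P\bigl(I_\sigma(T)>b\bigr),\qquad\text{where}\quad I_\sigma(T)=\int_T e^{\sigma f(t)}\,dt,
\]
for large $b$. The variable $I_\sigma(T)$ is the conditional mean number of points of a log-Gaussian Cox process in $T$. It is also the continuous analogue of a sum of correlated log-normal variables, which models the value of a portfolio. These and other applications are described in \cite{Liu12,LX12}.

The sharp asymptotics for smooth fields are due to Liu \cite{Liu12}. He cuts $T$ into small cubes, conditions on the field and its first two derivatives in each cube, and expands the conditional field. He then uses estimates for suprema to show that the probabilities of the cubes add up. Liu and Xu \cite{LX12} replaced the partition by a change of measure of Nardi, Siegmund and Yakir \cite{NSY08}, and allowed a varying mean. Theirs is the simplest earlier proof that we know. It still has to expand the random field around a high point and control the errors on a rare event. In \cite{LX14} the same authors describe the conditional law of a twice differentiable field given this event.

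Our proof does not examine the rare event. The first step computes $E[I_\sigma(T)^n]$ for large integers $n$. This is a deterministic integral over $n$ points, and Taylor's formula for the covariance is enough to evaluate it. The second step recovers the tail. Integer moments alone cannot be expected to do this, since they do not even determine the log-normal law \cite{Hey63}. But $\log I_\sigma(T)$ is a convex functional of $f$, so it has the law of a convex function of a single normal variable. The moments determine such a function accurately enough.

The convex representation is Ehrhard's \cite{Ehr83,Ehr84}; see \cite[Lemma 2.2]{Val19}. It has been used for deviation inequalities in \cite{PV18,Val19,Che26}. Z.~Liu and Xie \cite{LiuXie26} apply it, as we do, to logarithms of exponential Gaussian integrals, in order to compare moments of different orders. Deducing tails from high moments is a familiar method on the logarithmic scale (see, e.g., \cite{KM06}), and the way we differentiate an asymptotic relation is the classical monotone density argument \cite{BGT87}. We have not seen these ideas combined to obtain a tail up to a factor $1+o(1)$.

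The statement of Theorem 1 in \cite{Liu12} needs two corrections, and we prove the corrected statement. First, a sum $\sum_i\partial^4_{iiii}C(0)$ in its constant must be replaced by $\sum_{i,j}\partial^4_{iijj}C(0)$, where $C$ is the covariance function. This changes nothing for $d=1$. Second, the formula is false if the field repeats itself on a part of $T$ of positive measure. We exclude repetition in the main theorem, and then find the true asymptotics for the excluded fields. Every field allowed in \cite{Liu12} is therefore covered.

Section \ref{SecPre} lists the assumptions and the one external result that we use. Section \ref{SecMain} states the main theorem and reduces it to the two steps, which are proved in Sections \ref{SecProof2} and \ref{SecProof3}. Appendix \ref{AppLem} contains two short lemmas. Appendix \ref{AppCor}, which the main proof does not use, justifies the corrections.

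\section{Setting and an existing result}\label{SecPre}

\subsection{Conditions and notation}

Write $C(t)=E[f(0)f(t)]$, and let $\mes$ denote Lebesgue measure. Our conditions are the following.
\begin{itemize}
\item[(C1)] $f$ is homogeneous and centered, with variance $1$.
\item[(C2)] $f$ has continuous paths, and $C$ is four times continuously differentiable.
\item[(C3)] $T$ is compact, $\mes(T)>0$ and $\mes(\partial T)=0$.
\item[(C4)] The Hessian of $C$ at $0$ is minus the identity matrix.
\item[(C5)] $C(s-t)<1$ for all distinct $s,t\in T$.
\end{itemize}
Conditions (C1), (C3) and (C4) are those of \cite{Liu12}. Condition (C2) is weaker than the one there, which asks for three continuous derivatives of the paths. Condition (C5) is used tacitly in Lemmas 8 and 9 of \cite{Liu12}, and a stronger condition is assumed in \cite{LX12,LX14}. We remove it in Proposition \ref{PropPer}.

Throughout, $Z$ is a standard normal variable, $\Phi$ is its distribution function, and $\xi,\xi_1,\xi_2,\ldots$ are independent standard normal vectors in $\R^d$. We write $x\sim y$ if $x/y\to1$. Put
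\[
D(y)=1-C(y),\qquad \kappa=\sum_{i,j=1}^d\partial^4_{iijj}C(0).
\]
Since $C$ is even, Taylor's formula gives
\begin{equation}\label{Taylor}
D(y)=\tfrac12|y|^2-R(y),\qquad R(y)=Q(y)+o(|y|^4)\quad\text{as }y\to0,
\end{equation}
where $Q(y)=\frac1{24}\sum_{i,j,k,l}\partial^4_{ijkl}C(0)y_iy_jy_ky_l$. Four indices can be paired in three ways, so $EQ(\xi)=\kappa/8$. Also, since $2D(s-t)=E(f(s)-f(t))^2$,
\begin{equation}\label{triangle}
D(s-t)\le 2D(s-r)+2D(t-r)\qquad\text{for all }r,s,t.
\end{equation}

\subsection{Ehrhard's inequality}

Apart from textbook facts, we use only the following classical inequality, in its original form for convex sets.

\begin{proposition}[Ehrhard \cite{Ehr83}]\label{PropEhr}
Let $\gamma$ be the standard Gaussian measure on $\R^N$, let $B_0,B_1\subset\R^N$ be closed convex sets of positive measure, and let $0<\lambda<1$. Then
\[
\Phi^{-1}\bigl(\gamma((1-\lambda)B_0+\lambda B_1)\bigr)\ge(1-\lambda)\Phi^{-1}(\gamma(B_0))+\lambda\Phi^{-1}(\gamma(B_1)).
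\]
\end{proposition}

It serves only to show that $\sigma^{-1}\log I_\sigma(T)$ has the law of $\psi(Z)$ for some convex nondecreasing function $\psi$ (Lemma \ref{LemConvex}). It gives no asymptotic information about $\psi$.

\section{Main result}\label{SecMain}

\begin{theorem}\label{ThmMain}
Assume \textup{(C1)--(C5)}. For large $b$, let $u>d/(2\sigma)$ be the solution of
\begin{equation}\label{u}
(2\pi/\sigma)^{d/2}u^{-d/2}e^{\sigma u}=b.
\end{equation}
Then, as $b\to\infty$,
\[
P\bigl(I_\sigma(T)>b\bigr)\sim H\mes(T)\,u^{d-1}e^{-u^2/2},
\qquad
H=(2\pi)^{-(d+1)/2}\exp\Bigl(\frac{2\kappa-d^2}{8\sigma^2}\Bigr).
\]
\end{theorem}

\begin{remark}
In \cite{Liu12} the constant is written as a Gaussian integral. Appendix \ref{AppCor} evaluates that integral and shows that, after the first correction, the constant equals $H$.
\end{remark}

Each factor has a simple source. In the integral that represents the $n$th moment, the $n$ points gather in a cluster of width about $n^{-1/2}$. The center of the cluster is free, which gives $\mes(T)$. The quartic term in \eqref{Taylor} gives $e^{\kappa/(4\sigma^2)}$. The factor $e^{-d^2/(8\sigma^2)}$ appears in the passage from moments to the tail.

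\subsection{Step 1: the moments}

\begin{theorem}\label{ThmMoments}
Assume \textup{(C1)--(C5)}, and put $A=(2\pi)^{-d/2}e^{\kappa/(4\sigma^2)}\mes(T)$. As $n\to\infty$ through the integers,
\[
E\bigl[I_\sigma(T)^n\bigr]\sim A\,(\sigma n)^d\Bigl(\frac{2\pi}{\sigma^2n}\Bigr)^{nd/2}e^{\sigma^2n^2/2}.
\]
\end{theorem}

\subsection{Step 2: from moments to the tail}

The second step concerns a function of one real variable.

\begin{theorem}\label{ThmTauber}
Let $\psi:\R\to\R$ be convex and nondecreasing. Let $A,a,\sigma>0$, and let $\ell(p)=a\log p+c$ with $c\in\R$. Suppose that
\[
Ee^{p\psi(Z)}\sim A\,p^d\,e^{p^2/2-p\ell(p)}\qquad\text{as }p\to\infty\text{ in }\sigma\mathbb N.
\]
Then, as $u\to\infty$ in $\R$,
\[
P\bigl(\psi(Z)>u-\ell(u)\bigr)\sim(2\pi)^{-1/2}A\,e^{-a^2/2}\,u^{d-1}e^{-u^2/2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Lemma \ref{LemConvex}, $I_\sigma(T)$ has the law of $e^{\sigma\psi(Z)}$ with $\psi$ convex and nondecreasing. Take
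\[
a=\frac d{2\sigma},\qquad \ell(p)=a\log\frac{\sigma p}{2\pi}.
\]
With $p=\sigma n$, Theorem \ref{ThmMoments} is exactly the hypothesis of Theorem \ref{ThmTauber}. Equation \eqref{u} says that $\sigma^{-1}\log b=u-\ell(u)$. Finally, $(2\pi)^{-1/2}Ae^{-a^2/2}=H\mes(T)$.
\end{proof}

\section{Proof of Theorem \ref{ThmMoments}}\label{SecProof2}

By Fubini's theorem, $E[I_\sigma(T)^n]=e^{\sigma^2n^2/2}J_n$, where
\begin{equation}\label{Jn}
J_n=\int_{T^n}\exp\Bigl\{-\frac{\sigma^2}2\sum_{i,j=1}^nD(t_i-t_j)\Bigr\}\,dt_1\cdots dt_n.
\end{equation}
So we must show that
\[
\frac{J_n}{c_n}\to e^{\kappa/(4\sigma^2)}\mes(T),\qquad\text{where}\quad c_n=n^{d/2}\Bigl(\frac{2\pi}{\sigma^2n}\Bigr)^{(n-1)d/2}.
\]
Fix $K\ge1$ such that $|R(y)|\le K|y|^4$ for $|y|\le1$, and fix $0<\delta\le1/(16\sqrt K)$. Call $(t_1,\ldots,t_n)$ \emph{clustered} if $|t_i-t_j|\le\delta$ for all $i,j$. Let $J_n^\circ$ be the part of \eqref{Jn} that comes from clustered configurations.

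\paragraph{Clustered configurations.}
Bars denote averages over $i=1,\ldots,n$. By \eqref{Taylor}, the exponent in \eqref{Jn} equals
\[
-\frac{\sigma^2n}2\sum_i|t_i-\bar t\,|^2+\frac{\sigma^2}2\sum_{i,j}R(t_i-t_j).
\]
Write $t_i=s+y_i$ with $\sum_iy_i=0$. This is an orthogonal decomposition of $\R^{nd}$, so the volume element is $n^{d/2}\,ds\,dy$. The measure $n^{d/2}\exp\{-\sigma^2n\sum_i|y_i|^2/2\}\,dy$ on the subspace $\sum_iy_i=0$ is $c_n$ times the law of $(\eta_1,\ldots,\eta_n)$, where
\[
\eta_i=\frac{\xi_i-\bar\xi}{\sigma\sqrt n}.
\]
Therefore
\begin{equation}\label{local}
J_n^\circ=c_n\,E\bigl[e^{U_n}V_n;\,\cE_n\bigr],
\end{equation}
where $\cE_n$ is the event that $(\eta_1,\ldots,\eta_n)$ is clustered, and
\[
U_n=\frac{\sigma^2}2\sum_{i,j}R\Bigl(\frac{\xi_i-\xi_j}{\sigma\sqrt n}\Bigr),\qquad
V_n=\mes\{s: s+\eta_i\in T\text{ for all }i\}.
\]

The following limits are in probability. Since $\max_i|\eta_i|\to0$, we have $P(\cE_n)\to1$. The set defining $V_n$ lies in a translate of $T$, and it contains every $s\in T$ with $\dist(s,\partial T)>\max_i|\eta_i|$. Hence $V_n\le\mes(T)$, and $V_n\to\mes(T)$ by (C3). By \eqref{Taylor},
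\[
U_n=\frac1{2\sigma^2n^2}\sum_{i,j}Q(\xi_i-\xi_j)+o(1)\cdot\frac1{n^2}\sum_{i,j}|\xi_i-\xi_j|^4 .
\]
Expanding the polynomials and applying the law of large numbers, we get
\[
U_n\to\frac{EQ(\xi_1-\xi_2)}{2\sigma^2}=\frac{4EQ(\xi)}{2\sigma^2}=\frac{\kappa}{4\sigma^2}.
\]
By Lemma \ref{LemUI} the variables $e^{U_n}1_{\cE_n}$ are bounded in $L^2$, hence uniformly integrable. Thus
\begin{equation}\label{locallimit}
J_n^\circ/c_n\to e^{\kappa/(4\sigma^2)}\mes(T).
\end{equation}

\paragraph{The other configurations.}
By (C5) and compactness there is an $\varepsilon>0$ such that every configuration in $T^n$ that is not clustered has a pair with $D(t_k-t_l)>4\varepsilon$. Apply \eqref{triangle} to this pair with $r=t_j$, and sum over $j$. It follows that
\[
\sum_jD(t_i-t_j)>\varepsilon n\qquad\text{for }i=k\text{ or for }i=l.
\]
So the terms containing $t_i$ contribute a factor at most $e^{-\sigma^2\varepsilon n}$ to the integrand of \eqref{Jn}. The remaining terms form the integrand of $J_{n-1}$. Summing over the $n$ possible values of $i$ gives
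\[
0\le J_n-J_n^\circ\le n\mes(T)\,e^{-\sigma^2\varepsilon n}J_{n-1}.
\]
Since $c_{n-1}/c_n=O(n^{d/2})$, this and \eqref{locallimit} show that $r_n=J_n/c_n$ satisfies
\[
r_n=e^{\kappa/(4\sigma^2)}\mes(T)+o(1)+o(1)\,r_{n-1}.
\]
Hence $r_n$ is bounded, and then $r_n\to e^{\kappa/(4\sigma^2)}\mes(T)$. \qed

\section{Proof of Theorem \ref{ThmTauber}}\label{SecProof3}

Let $\theta(z)=z-\psi(z)$. This function is concave, and $\theta'$ denotes its right derivative. Below, $p$ tends to infinity in $\sigma\mathbb N$, while $z$ and $u$ are real. Completing the square gives $Ee^{p\psi(Z)}=e^{p^2/2}Ee^{-p\theta(p+Z)}$, so the hypothesis reads
\begin{equation}\label{hyp}
Ee^{-p\theta(p+Z)}\sim Ap^de^{-p\ell(p)}.
\end{equation}
We use it twice, first to find $\theta$ up to $o(1)$ and then to find it up to $o(1/z)$.

\paragraph{A rough estimate.}
By Jensen's inequality the left side of \eqref{hyp} is at least $e^{-p\theta(p)}$. Hence
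\begin{equation}\label{lower}
\theta(p)\ge\ell(p)-o(1).
\end{equation}
In particular $\theta(p)\to\infty$, so the concave function $\theta$ is nondecreasing. As $\psi$ is nondecreasing too, $\theta(z)\ge\theta(0)+\min(z,0)$ for all $z$. Therefore
\[
E\bigl[e^{-p\theta(p+Z)};Z<-p^{2/3}\bigr]
\le e^{-p\theta(0)}E\bigl[1+e^{-p(p+Z)};Z<-p^{2/3}\bigr]
\le e^{-p\theta(0)}\bigl(e^{-p^{4/3}/2}+e^{-p^2/2}\bigr).
\]
This is negligible compared with the right side of \eqref{hyp}, which is $e^{O(p\log p)}$. Thus
\begin{equation}\label{trunc}
E\bigl[e^{-p\theta(p+Z)};Z\ge-p^{2/3}\bigr]\sim Ap^de^{-p\ell(p)}.
\end{equation}
The left side is at most $e^{-p\theta(p-p^{2/3})}$, so
\begin{equation}\label{upper}
\theta(p-p^{2/3})\le\ell(p)+o(1).
\end{equation}
Given a large $z$, choose $p_1,p_2\in\sigma\mathbb N$ with $p_1\le z\le p_2-p_2^{2/3}$ and $p_1\sim p_2\sim z$. By \eqref{lower}, \eqref{upper} and the monotonicity of $\theta$, we obtain $\theta(z)=\ell(z)+o(1)$.

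Concavity lets us differentiate this relation. For $\lambda>1$,
\[
\frac{\theta(\lambda z)-\theta(z)}{\lambda-1}\le z\theta'(z)\le\frac{\theta(z)-\theta(z/\lambda)}{1-1/\lambda}.
\]
Both numerators tend to $a\log\lambda$ as $z\to\infty$. Letting $\lambda\downarrow1$ afterwards, we find that
\begin{equation}\label{deriv}
z\theta'(z)\to a.
\end{equation}

\paragraph{The sharp estimate.}
By \eqref{deriv}, $p\{\theta(p+x)-\theta(p)\}$ tends to $ax$ for each $x$. For large $p$ its absolute value is at most $2a|x|$ for all $x\ge-p^{2/3}$. By dominated convergence, the left side of \eqref{trunc} is therefore asymptotic to $e^{-p\theta(p)}Ee^{-aZ}=e^{-p\theta(p)+a^2/2}$. Comparing with the right side, we get
\begin{equation}\label{sharp}
\theta(z)-\ell(z)=\frac{a^2/2-\log(Az^d)}{z}+o(1/z)
\end{equation}
for $z\in\sigma\mathbb N$. Both $\theta-\ell$ and the fraction on the right have derivative $o(1/z)$, so they vary by $o(1/z)$ on $[z,z+\sigma]$. Hence \eqref{sharp} holds for real $z\to\infty$.

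\paragraph{The tail.}
By \eqref{deriv}, $\psi'\to1$. So for large $u$ there is a unique $z$ with $\psi(z)=u-\ell(u)$; moreover $z\to\infty$, and the probability we seek is $P(Z>z)$. The equation for $z$ can be written as
\[
(z-u)-\bigl(\ell(z)-\ell(u)\bigr)=\theta(z)-\ell(z).
\]
Since $\ell'(x)=a/x$, it follows first that $z-u\to0$, and then that the left side is $(z-u)(1+O(1/u))$. Now \eqref{sharp} gives
\[
u(z-u)=a^2/2-\log(Au^d)+o(1).
\]
Consequently,
\[
P(Z>z)\sim\frac{e^{-z^2/2}}{\sqrt{2\pi}\,z}\sim\frac{e^{-u^2/2-u(z-u)}}{\sqrt{2\pi}\,u}
\sim(2\pi)^{-1/2}Ae^{-a^2/2}u^{d-1}e^{-u^2/2}.
\]
This proves the theorem. \qed

\appendix

\section{Lemmas for Sections \ref{SecMain} and \ref{SecProof2}}\label{AppLem}

The first lemma is known \cite{Ehr84,Val19,LiuXie26}. We include its derivation from Proposition \ref{PropEhr}.

\begin{lemma}\label{LemConvex}
Under \textup{(C1)--(C3)}, there is a convex nondecreasing $\psi:\R\to\R$ such that $X=\sigma^{-1}\log I_\sigma(T)$ has the same law as $\psi(Z)$.
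\end{lemma}

\begin{proof}
For a real random variable $Y$, let $\psi_Y(z)=\min\{x:P(Y\le x)\ge\Phi(z)\}$. This function is nondecreasing, and $\psi_Y(Z)$ has the law of $Y$.

Suppose that $Y$ is a convex function $F$ of a standard normal vector in $\R^N$. The convex sets $B_i=\{F\le\psi_Y(z_i)\}$, $i=0,1$, have Gaussian measure at least $\Phi(z_i)$. On $(1-\lambda)B_0+\lambda B_1$ we have $F\le(1-\lambda)\psi_Y(z_0)+\lambda\psi_Y(z_1)$, and by Proposition \ref{PropEhr} this set has measure at least $\Phi((1-\lambda)z_0+\lambda z_1)$. Hence $\psi_Y$ is convex.

Replacing the integral by Riemann sums gives variables $X_k=\sigma^{-1}\log\sum_jw_je^{\sigma f(t_j)}$, with $w_j>0$, that tend to $X$ almost surely. Each $X_k$ is a convex function of a standard normal vector. Quantile functions converge at the continuity points of their limit. So $\psi=\limsup_k\psi_{X_k}$ is convex and nondecreasing, and it equals $\psi_X$ outside a countable set.
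\end{proof}

\begin{lemma}\label{LemUI}
In the notation of Section \ref{SecProof2}, $E[e^{2U_n};\cE_n]=O(1)$.
\end{lemma}

\begin{proof}
Put $K'=16K/\sigma^2$. Since $|x-y|^4\le8|x|^4+8|y|^4$, on $\cE_n$ we have $2U_n\le(K'/n)\sum_i|\xi_i|^4$. The event $\{|\bar\xi|\le\delta\sigma\sqrt n\}$ is independent of $(\eta_1,\ldots,\eta_n)$ and has probability at least $1/2$ for large $n$. On its intersection with $\cE_n$, all $|\xi_i|$ are at most $2\delta\sigma\sqrt n$. Hence
\[
E[e^{2U_n};\cE_n]\le2\Bigl(E\bigl[e^{K'|\xi|^4/n};\,|\xi|\le2\delta\sigma\sqrt n\bigr]\Bigr)^n
\le2\Bigl(1+\frac{K'}nE\bigl[|\xi|^4e^{|\xi|^2/4}\bigr]\Bigr)^n=O(1).
\]
The second inequality uses $e^x\le1+xe^x$, together with $K'|\xi|^4/n\le64K\delta^2|\xi|^2\le|\xi|^2/4$ for $|\xi|\le2\delta\sigma\sqrt n$.
\end{proof}

\section{The two corrections}\label{AppCor}

\subsection{The constant}

Let $\mu_{22}$ be the covariance matrix of the vector $(\partial^2_{ij}f(0))_{i\le j}$, and let $\mu_{02}$ be the covariance of this vector with $f(0)$. Let $\Gamma$ be their joint covariance matrix, which must be nonsingular for the formula of \cite{Liu12} to make sense. Let $\mathbf1$ be the indicator vector of the entries with $i=j$. Put $v=\mu_{22}^{-1/2}\mu_{02}$ and $\kappa_0=\sum_i\partial^4_{iiii}C(0)$. The constant printed in \cite{Liu12} is
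\[
\frac{(\det\mu_{22}/\det\Gamma)^{1/2}\,e^{(\mathbf1^\top\mu_{22}\mathbf1+\kappa_0)/(8\sigma^2)}}{(2\pi)^{(d+1)(d+2)/4}}
\int_{\R^{d(d+1)/2}}\exp\Bigl\{-\frac{|B|^2}2-\frac{(v^\top B+\mu_{02}^\top\mathbf1/(2\sigma))^2}{2(1-|v|^2)}\Bigr\}\,dB.
\]
Here $\det\Gamma=(1-|v|^2)\det\mu_{22}$, $\mathbf1^\top\mu_{22}\mathbf1=\kappa$ and $\mu_{02}^\top\mathbf1=-d$. The integral is a multiple of the convolution of the $N(0,|v|^2)$ and $N(0,1-|v|^2)$ densities, and it equals $(2\pi)^{d(d+1)/4}(1-|v|^2)^{1/2}e^{-d^2/(8\sigma^2)}$. So the printed constant is
\[
(2\pi)^{-(d+1)/2}\exp\Bigl(\frac{\kappa+\kappa_0-d^2}{8\sigma^2}\Bigr).
\]
It becomes $H$ when $\kappa_0$ is replaced by $\kappa$. For $d=1$ the two are equal. For $d\ge2$ the printed constant is too small, because $\kappa-\kappa_0=\sum_{i\ne j}E(\partial^2_{ij}f(0))^2>0$.

The error can be seen without our proof. Rotating $f$ and $T$ together changes neither the probability nor $\kappa$, but in general it changes $\kappa_0$. The slip is in the proof of Lemma 4 of \cite{Liu12}, where the Gaussian average of the quartic term omits the terms $\partial^4_{iijj}C(0)$ with $i\neq j$. The sum $\kappa_0$ also appears in the formulas of \cite{LX12,LX14}.

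\subsection{Periodic fields}

We now drop (C5). Let $L=\{k:C(k)=1\}$. If $k\in L$, then $f(t+k)=f(t)$ almost surely for each $t$. So $L$ is a group and $D$ is $L$-periodic, and $L$ is discrete by (C4). The function
\[
m(t)=\#\{k\in L:t+k\in T\}
\]
is bounded and $L$-periodic, and it is locally constant outside the closed null set $\partial T+L$. Let $m_*$ be its essential supremum. The set $T_*=\{t\in T:m(t)=m_*\}$ has positive measure.

\begin{proposition}\label{PropPer}
Assume only \textup{(C1)--(C4)}. With $u$ and $H$ as in Theorem \ref{ThmMain},
\[
P\bigl(I_\sigma(T)>m_*b\bigr)\sim H\,\frac{\mes(T_*)}{m_*}\,u^{d-1}e^{-u^2/2}.
\]
\end{proposition}

\begin{proof}
In Section \ref{SecProof2}, take $2\delta$ smaller than the length of every nonzero element of $L$. Now call a configuration clustered if, for some $k_2,\ldots,k_n\in L$, the points $t_1,t_2-k_2,\ldots,t_n-k_n$ are within $\delta$ of one another. The $k_i$ are then unique. Taking these points as new variables and summing over the $k_i$, we obtain \eqref{local} with the same $U_n$ and $\cE_n$, and with
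\[
V_n=\int_T\prod_{i=2}^nm(s+\eta_i-\eta_1)\,ds\le m_*^{n-1}\mes(T).
\]
The integrand equals $m(s)^{n-1}$ when $\dist(s,\partial T+L)>2\max_i|\eta_i|$. Hence $m_*^{1-n}V_n\to\mes(T_*)$ in probability.

A configuration that is not clustered has $\dist(t_l-t_1,L)>\delta/2$ for some $l$. By compactness, $D(t_l-t_1)>4\varepsilon$ for a fixed $\varepsilon>0$. So the rest of Section \ref{SecProof2} applies with $m_*^{n-1}c_n$ in place of $c_n$. It shows that Theorem \ref{ThmMoments} holds for $I_\sigma(T)/m_*$, with $\mes(T_*)/m_*$ in place of $\mes(T)$. Lemma \ref{LemConvex} and Theorem \ref{ThmTauber} do not use (C5), and they finish the proof as before.
\end{proof}

If $m_*=1$, then $T_*=T$ up to a null set, and the formula of Theorem \ref{ThmMain} holds. If $m_*\ge2$, then $P(I_\sigma(T)>b)$ exceeds that formula by a factor $\exp\{(\sigma^{-1}\log m_*+o(1))u\}$. Thus, under (C1)--(C4), the formula holds if and only if $m_*=1$. For example, take $d=1$, $\omega^2=2/5$, $C(t)=\frac12(\cos\omega t+\cos2\omega t)$ and $T=[0,4\pi/\omega]$. All the stated hypotheses of \cite{Liu12} hold and $\Gamma$ is nonsingular, but $m_*=2$.

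\end{document}
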